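\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\Lr}{\mathsf{R}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sg}[1]{\lVert #1\rVert_{\mathrm{sg}}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bB}{\bs{B}}
\newcommand{\bD}{\bs{D}}
\newcommand{\bG}{\bs{G}}
\newcommand{\bI}{\bs{I}}
\newcommand{\bPi}{\bs{\Pi}}
\newcommand{\bGam}{\bs{\Gamma}}
\newcommand{\bbeta}{\bs{\beta}}
\newcommand{\bzeta}{\bs{\zeta}}
\newcommand{\bmu}{\bs{\mu}}
\newcommand{\bnu}{\bs{\nu}}
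\newcommand{\ve}{\bs{e}}
\newcommand{\vf}{\bs{f}}
\newcommand{\vg}{\bs{g}}
\newcommand{\vh}{\bs{h}}
\newcommand{\vp}{\bs{p}}
\newcommand{\vu}{\bs{u}}
\newcommand{\vv}{\bs{v}}
\newcommand{\vx}{\bs{x}}
\newcommand{\tbeta}{\widetilde{\bs{\beta}}}
\newcommand{\tu}{\widetilde{\bs{u}}}
\newcommand{\tx}{\widetilde{\bs{x}}}
\newcommand{\tG}{\widetilde{\bs{G}}}

\title{A Short Proof that Spatially Coupled Sparse Superposition Codes\\ Achieve Capacity with AMP Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spatially coupled sparse superposition codes (SC-SPARCs) achieve the capacity of the AWGN channel under Approximate Message Passing (AMP) decoding. Rush, Hsieh and Venkataramanan established this through a non-asymptotic bound on the probability of excess section error rate. Their proof is a long induction on the conditional distributions of the AMP iterates.

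We give a short, self-contained proof of their theorem, with a better bound. The decoder depends on each row block of the design only through a Wishart matrix. We build these matrices from an explicit reference trajectory that has independent sections and follows state evolution exactly. The reference trajectory solves the AMP equations up to three elementary error terms, and a deterministic stability estimate completes the argument. No Gram matrix is inverted, no lower bound on the state evolution increments is needed, and no concentration inequality is proved by induction.
\end{abstract}

\tableofcontents

\section{Introduction}

The additive white Gaussian noise (AWGN) channel adds independent $\mathcal N(0,\sigma^2)$ noise to each of $n$ input symbols, whose average power is limited to $P$. Rescaling the channel does not affect the estimates of the decoder studied here. We therefore take $\sigma^2=1$, so that $P$ is the signal-to-noise ratio and the capacity is $\mathcal C=\frac12\ln(1+P)$.

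In a sparse superposition code (SPARC) \cite{JB12}, the message is a vector $\bbeta\in\reals^{ML}$ made of $L$ sections, each of them a standard basis vector of $\reals^M$. Given an $n\times ML$ design matrix $\bA$, the receiver sees
\begin{equation}\label{eq:model}
\bs y=\bA\bbeta+\bs w,\qquad \bs w\sim\mathcal N(0,\bI_n),
\end{equation}
and the rate is $R=(L\ln M)/n$ nats. In a spatially coupled SPARC \cite{BK17}, $\bA$ has independent Gaussian entries whose variances are largest in a diagonal band.

The main theorem of Rush, Hsieh and Venkataramanan \cite[Theorem 1]{RHV21} shows that, at any rate below capacity, AMP decoding of a suitable SC-SPARC leaves more than an $\e$ fraction of the sections in error only with probability exponentially small in $n$. The difficult step is to show that the decoder follows a deterministic recursion called state evolution. In \cite{RHV21} this is done by computing the law of each iterate given the past and proving a fourteen-part concentration lemma by induction. That argument controls the inverses of the Gram matrices of the iterates, and so it also needs a proof that state evolution makes definite progress in every block at every iteration.

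Here we take a different route. We write down a trajectory that has the distribution predicted by state evolution, and then build the design around it. All the concentration estimates for iterates concern this explicit trajectory. The AMP iterates themselves enter only through a deterministic Lipschitz bound.

\textbf{Related work}: The conditioning method used in \cite{RHV21} comes from \cite{Bol14,BM11}. It was applied to power-allocated SPARCs in \cite{RV19}, and to SC-SPARCs over general memoryless channels in \cite{LXH24}. Constructive versions of the method appear in \cite{Lu21,LW22,CSX26}.

Two earlier ideas are central to our proof. The first is due to Barron and Cho \cite{BC12,CB13} (see also \cite{VTB19}), who analyzed a different, soft-decision decoder for uncoupled SPARCs. They treat the noise as an extra column of the design, orthogonalize the message and its successive estimates, represent the decoder's statistics by chi and Gaussian variables, and combine these statistics with deterministic weights. Our Lemma~\ref{lem:rep}, an adaptive form of Bartlett's decomposition of a Wishart matrix, is a block version of their representation, and the weights in \eqref{eq:weights} correspond to theirs.

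The second idea is to orthogonalize along a comparison process instead of along the algorithm, and then to transfer the conclusion by stability. This is the strategy of Reeves \cite{Ree25}, whose derivation of non-asymptotic state evolution is the simplest general one we know. His bounds depend on the condition number of the state evolution covariance and on Euclidean stability. For SC-SPARCs the former again calls for lower bounds on the progress of state evolution. The latter costs a power of $M$ per iteration, because $\|\bA\|_{\rm op}$ is of order at least $\sqrt M$.

\subsection{Organization and contributions}

Sections~\ref{sec:code}--\ref{sec:wave} describe the code, the decoder and the behavior of state evolution. Section~\ref{sec:main} states the error bound (Theorem~\ref{thm:ser}) and derives it from a concentration inequality for the mean-squared error (Theorem~\ref{thm:mse}). Section~\ref{sec:proof} reduces Theorem~\ref{thm:mse} to three lemmas, which are proved in Section~\ref{sec:lemmas}. The following points account for the brevity of the proof.
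\begin{itemize}
\item In the coordinates given by Bartlett's decomposition, the reference residual is a \emph{deterministic} vector, and spatial coupling enters the error terms only as a sum over row blocks.
\item The reference estimates are exact posterior means. Their errors are therefore nearly orthogonal to any unit vector computed from earlier observations, even one obtained by normalizing a very short vector. This replaces all non-degeneracy estimates.
\item Stability is measured in a section-wise $\ell_1$ norm, in which one iteration costs a factor $O(\ln M)$, whatever the coupling parameters.
\end{itemize}
Apart from elementary properties of Gaussian variables, the only outside results used are the textbook facts in Appendix~\ref{app:conc}.

\textbf{Notation}: We write $[k]=\{1,\dots,k\}$, $\bA^*$ for the transpose, and $\|\cdot\|$ for the Euclidean norm. A subscript $\ell$ on a vector selects a section, and a subscript $\sr$ selects a row block. Constants $C,C_0,C_1,\dots$ depend only on $P$, and $a\lesssim b$ means $a\le Cb$. The sub-Gaussian norm of a random variable is $\sg{X}=\sup_{p\ge2}p^{-1/2}(\E|X|^p)^{1/p}$.

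\section{The spatially coupled code}\label{sec:code}

Fix a coupling width $\omega\ge1$, a coupling length $\Lambda$, and $\rho\in[0,1)$. We keep the standing assumption $\omega<\sqrt\Lambda$ of \cite[Section 2]{RHV21}. Let $\Lr=\Lambda+\omega-1$ and $\vartheta=\Lr/\Lambda\in[1,2]$. The $(\omega,\Lambda,\rho)$ base matrix has $\Lr$ rows, $\Lambda$ columns, and entries
\begin{equation}\label{eq:W}
W_{\sr\sfc}=\begin{cases}(1-\rho)P\,\Lr/\omega,&\sfc\le\sr\le\sfc+\omega-1\quad\text{(the band)},\\ \rho P\,\Lr/(\Lambda-1),&\text{otherwise}.\end{cases}
\end{equation}
The entries off the band are at most $2P$, and
\begin{equation}\label{eq:avg}
\frac1\Lr\sum_\sr W_{\sr\sfc}=P,\qquad \frac1\Lambda\sum_\sfc W_{\sr\sfc}\le 2P .
\end{equation}
The rows of $\bA$ are split into $\Lr$ equal blocks, and its sections into $\Lambda$ equal blocks. Section $\ell$ lies in column block $\sfc(\ell)$. The entries of $\bA$ are independent, with law $\mathcal N(0,W_{\sr\sfc}/L)$ in block $(\sr,\sfc)$. We put
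\[
m=n/\Lr,\qquad \lambda=n/L=(\ln M)/R .
\]
Throughout, $M\ge3$ and $\frac{P}{2(1+P)}\le R<\mathcal C$. Hence $\ln M\ge 1$, $R\lesssim1$ and $\lambda\lesssim\ln M$.

The message is uniformly distributed, and $\bbeta,\bA,\bs w$ are independent. By symmetry under permutations within sections, the squared error of the decoder has the same law for every fixed message.

\section{The AMP decoder}\label{sec:amp}

Let $\eta$ apply the softmax map to each section: for $j$ in section $\ell$, $\eta_j(\vx)=e^{x_j}/\sum_{i\in\mathrm{sec}(\ell)}e^{x_i}$. Starting from $\bbeta^0=0$ and $\vu^{-1}=0$, the decoder computes
\begin{equation}\label{eq:amp}
\begin{aligned}
\phi^t_\sr\,\vu^t_\sr&=\bs y_\sr-\bA_\sr\bbeta^t+\sigma^t_\sr\,\vu^{t-1}_\sr,\qquad \sr\in[\Lr],\\
\vx^t&=\bGam_t\bbeta^t+\bA^*\vu^t,\qquad \bbeta^{t+1}=\eta(\vx^t).
\end{aligned}
\end{equation}
Here $\bGam_t$ is diagonal, with entries $1/\tau^t_\sfc$ in column block $\sfc$, and the scalars are defined below. This is the decoder of \cite{RHV21}, whose residual is $\bs z^t_\sr=\phi_\sr^t\vu^t_\sr$ and whose effective observation is $\bGam_t^{-1}\vx^t$.

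\subsection{State evolution}

With $\psi^0_\sfc=1$ for all $\sfc$, define for $t\ge0$
\begin{equation}\label{eq:se}
\sigma^t_\sr=\frac1\Lambda\sum_\sfc W_{\sr\sfc}\psi^t_\sfc,\quad
\phi^t_\sr=1+\sigma^t_\sr,\quad
\frac1{\tau^t_\sfc}=\frac\lambda\Lr\sum_\sr\frac{W_{\sr\sfc}}{\phi^t_\sr},\quad
\psi^{t+1}_\sfc=\mmse(1/\tau^t_\sfc).
\end{equation}
The function $\mmse$ refers to a single section. Let $\bs b$ be a uniformly chosen standard basis vector of $\reals^M$, observed as $\gamma\bs b+\sqrt\gamma\,\bs U$ with $\bs U\sim\mathcal N(0,\bI_M)$. By Bayes' rule its posterior mean is $\bs\pi=\eta(\gamma\bs b+\sqrt\gamma\,\bs U)$, and
\begin{equation}\label{eq:mmse}
\mmse(\gamma):=1-\E\ip{\bs b}{\bs\pi}=1-\E\|\bs\pi\|^2=\E\|\bs b-\bs\pi\|^2 .
\end{equation}
This function is non-increasing, since an observation with smaller $\gamma$ can be simulated by rescaling and adding noise. By induction, $\psi^t_\sfc$ and $\phi^t_\sr$ are non-increasing in $t$. Also $1\le\phi^t_\sr\le1+2P$.

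\subsection{Section error rate}

When stopped after $T$ iterations, the decoder selects the largest entry in each section of $\bbeta^T$. Let $\mathcal E_{\rm sec}$ be the fraction of sections decoded wrongly. In such a section the correct entry of $\bbeta^T$ is at most $\frac12$, so
\begin{equation}\label{eq:ser}
\mathcal E_{\rm sec}\le 4\|\bbeta^T-\bbeta\|^2/L .
\end{equation}

\section{Decoding progression under state evolution}\label{sec:wave}

For large $M$, a single section has a threshold at $\gamma=2\ln M$.

\begin{lem}\label{lem:threshold}
{\rm (a)} If $0<\delta\le\frac12$ and $\gamma\ge(2+\delta)\ln M$, then $\mmse(\gamma)\le M^{-\delta^2/20}$.

{\rm (b)} If $M$ exceeds an absolute constant and $\gamma\le2\ln M$, then $\mmse(\gamma)>\frac18$.
\end{lem}

Following \cite{RHV21}, let
\[
\Delta=\frac{\ln(1+\vartheta P)}{2\vartheta}-R,\quad
g=\frac{(1+\vartheta P)\Delta}{\vartheta P^2}\,\omega,\quad
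\delta=\min\Big\{\frac\Delta{3R},\frac13\Big\},\quad
f_{M,\delta}=\frac{M^{-k_0\delta^2}}{\delta\sqrt{\ln M}} .
\]
The universal constant $k_0$ is unspecified in \cite{RHV21}; any fixed value in $(0,\frac1{20})$ serves here. The hypotheses on the rate and the base matrix in \cite[Theorem 1]{RHV21} are
\begin{equation}\label{eq:hyp}
R\ge\frac{P}{2(1+P)},\qquad \Delta>0,\qquad g>1,\qquad \rho=\min\Big\{\frac\Delta{3P},\frac12\Big\},
\end{equation}
and the number of iterations is
\begin{equation}\label{eq:T}
T=\min\{t:\ \psi^t_\sfc\le f_{M,\delta}\text{ for all }\sfc\in[\Lambda]\}.
\end{equation}
As in \cite[Proposition 4.1]{RHV21}, $M$ is taken sufficiently large to ensure that $T$ is finite.

\begin{prop}\label{prop:wave}
Assume \eqref{eq:hyp}. There is $M_0=M_0(P,R,\Delta)$ such that $2\le T\le\lceil\Lambda/(2\lfloor g\rfloor)\rceil$ for all $M\ge M_0$.
\end{prop}

Both results are proved in Appendix~\ref{app:se}.

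\section{Main result}\label{sec:main}

\begin{thm}\label{thm:ser}
Assume \eqref{eq:hyp}, fix $\e\in(0,1)$, and let $M\ge M_0$ satisfy $f_{M,\delta}\le\e/8$. After $T$ iterations of AMP,
\begin{equation}\label{eq:new}
\Prob(\mathcal E_{\rm sec}>\e)\le(\Lambda+3)\exp\Big\{\frac{-n\e}{49\,\Lr\,(C_0\ln M)^{2T}}\Big\},
\end{equation}
where $C_0\ge2$ depends only on the signal-to-noise ratio. In particular,
\begin{equation}\label{eq:old}
\Prob(\mathcal E_{\rm sec}>\e)\le K_{T-1}(\Lr\Lambda)^T\exp\Big\{\frac{-\kappa_{T-1}\,n\e^2}{64(\ln M)^{2T}(\Lr/\omega)^{2T-1}}\Big\},
\end{equation}
where $\kappa_t=[\xi^{2t}(t!)^{24}]^{-1}$ and $K_t=\Xi^{2t}(t!)^{14}$, and the constants $\xi=C_0^2$ and $\Xi=1$ do not depend on $L,M,n,\Lr,\Lambda$ or $\e$.
\end{thm}

The bound \eqref{eq:old} is \cite[Theorem 1]{RHV21}. The stronger bound \eqref{eq:new} has $\e$ in place of $\e^2$ and contains no factorials. Whether the factorials are necessary was left open in \cite{RHV21}. Both bounds come from the next result, in which $\bar\psi^t=\frac1\Lambda\sum_\sfc\psi^t_\sfc$.

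\begin{thm}\label{thm:mse}
For every code as in Section~\ref{sec:code}, every $t\ge1$ and every $\e>0$,
\begin{equation}\label{eq:mse}
\Prob\Big(\Big|\frac{\|\bbeta^t-\bbeta\|}{\sqrt L}-\sqrt{\bar\psi^t}\Big|>\e\Big)\le(\Lambda+3)\exp\Big\{\frac{-n\e^2}{\Lr\,(C_0\ln M)^{2t}}\Big\}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:ser}]
By \eqref{eq:T}, $\bar\psi^T\le\e/8$. By \eqref{eq:ser}, $\mathcal E_{\rm sec}>\e$ implies $\|\bbeta^T-\bbeta\|/\sqrt L>\sqrt\e/2$. Since $\frac12-\frac1{\sqrt8}>\frac17$, Theorem~\ref{thm:mse} with $\sqrt\e/7$ in place of $\e$ gives \eqref{eq:new}.

Proposition~\ref{prop:wave} gives $T\ge2$. Together with $\omega^2<\Lambda\le\Lr$, this yields
\[
\Lr\le(\Lr/\omega)^{2}\le(\Lr/\omega)^{2T-1},\qquad C_0^{2T}\le\xi^{2(T-1)},\qquad \Lambda+3\le(\Lr\Lambda)^T .
\]
As $\e/49\ge\e^2/64$, \eqref{eq:new} implies \eqref{eq:old}.
\end{proof}

\begin{rem}
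The same comparison, with $\e/3$ in \eqref{eq:mse} and $\xi=3C_0^2$, recovers the mean-squared error bound of \cite[Theorem 2]{RHV21} for $t\ge2$. Theorem~\ref{thm:mse} also covers $t>T$ and $\rho=0$. The value $\rho=0$ is used in the simulations of \cite{RHV21} but is excluded from the theorems there.
\end{rem}

\section{Proof of Theorem~\ref{thm:mse}}\label{sec:proof}

We first define the reference trajectory. Lemma~\ref{lem:rep} then builds an equivalent design from it, Lemma~\ref{lem:conc} shows that the reference trajectory nearly solves \eqref{eq:amp} for this design, and Lemma~\ref{lem:stab} shows that a near-solution is close to the exact one.

\subsection{Definitions and preliminaries}

Let $d_{\sr\ell}=(W_{\sr\sfc(\ell)}/L)^{1/2}$. Let $\bD_\sr:\reals^{ML}\to\reals^{ML+1}$ multiply each section $\ell$ by $d_{\sr\ell}$ and append a zero, and let $\ve_\star$ be the last standard basis vector of $\reals^{ML+1}$. Then
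\begin{equation}\label{eq:AG}
\bA_\sr=\bG_\sr\bD_\sr,\qquad \bs w_\sr=\bG_\sr\ve_\star,
\end{equation}
where the $\bG_\sr$ are independent $m\times(ML+1)$ matrices with i.i.d.\ $\mathcal N(0,1)$ entries. From \eqref{eq:avg} and \eqref{eq:se},
\begin{equation}\label{eq:D}
\bGam_t=m\sum_\sr\frac{\bD_\sr^*\bD_\sr}{\phi^t_\sr},\qquad
m\sum_\sr\bD_\sr^*\bD_\sr=P\lambda\bI,\qquad
d_{\sr\ell}^2\le\frac{P\lambda}m,\qquad \sum_\ell d_{\sr\ell}^2\le2P .
\end{equation}

The estimates $\bbeta^t$ are functions of $\bbeta$ and the matrices $\bG_\sr^*\bG_\sr$ alone. Indeed, by induction in \eqref{eq:amp} we have $\vu^t_\sr=\bG_\sr\bs\alpha^t_\sr$, where $\bs\alpha_\sr^{-1}=0$ and
\begin{equation}\label{eq:gram}
\phi^t_\sr\bs\alpha^t_\sr=\ve_\star+\bD_\sr(\bbeta-\bbeta^t)+\sigma^t_\sr\bs\alpha^{t-1}_\sr,\qquad
\vx^t=\bGam_t\bbeta^t+\sum_\sr\bD_\sr^*\bG_\sr^*\bG_\sr\bs\alpha^t_\sr .
\end{equation}

\subsection{The reference trajectory}

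For $\sr\in[\Lr]$ and $0\le k<m$, take $\bzeta_{\sr,k}\sim\mathcal N(0,\bI_{ML+1})$ and a chi variable $\chi_{\sr,k}$ with $m-k$ degrees of freedom, all independent of each other and of $\bbeta$. Since $\phi^k_\sr\ge1$ is non-increasing in $k$, we can define $a_{\sr,k}\in[0,1]$ by
\begin{equation}\label{eq:weights}
a_{\sr,0}^2=\frac1{\phi^0_\sr},\qquad a_{\sr,k}^2=\frac1{\phi^k_\sr}-\frac1{\phi^{k-1}_\sr}\quad(k\ge1).
\end{equation}
Set $\tbeta^0=0$, $\tu^{-1}=0$, and for $0\le t<m$,
\begin{equation}\label{eq:ref}
\begin{aligned}
\tu^t_\sr&=\sqrt m\,(a_{\sr,0},\dots,a_{\sr,t},0,\dots,0)^*\in\reals^m,\\
\tx^t&=\bGam_t\bbeta+\sqrt m\sum_\sr\sum_{k\le t}a_{\sr,k}\bD_\sr^*\bzeta_{\sr,k},\qquad \tbeta^{t+1}=\eta(\tx^t).
\end{aligned}
\end{equation}
Section $\ell$ of $\tx^t$ and $\tbeta^{t+1}$ involves only section $\ell$ of $\bbeta$ and of the $\bzeta_{\sr,k}$, so different sections are independent.

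Given $\bbeta$, the increments $\tx^k-\tx^{k-1}$ are independent. By \eqref{eq:D} they are Gaussian with mean $(\bGam_k-\bGam_{k-1})\bbeta$ and covariance $\bGam_k-\bGam_{k-1}$, where $\tx^{-1}=0$ and $\bGam_{-1}=0$. The likelihood that the non-zero entry of a section is at position $j$ is therefore proportional to $\prod_{k<t}\exp(\widetilde x^k_j-\widetilde x^{k-1}_j)=\exp(\widetilde x^{t-1}_j)$. Hence, with $\mathcal G_t=\sigma(\tx^0,\dots,\tx^{t-1})$ and $t\ge1$,
\begin{equation}\label{eq:post}
\tbeta^t=\E[\bbeta\mid\mathcal G_t],\quad\text{and the sections of $\bbeta$ are independent given $\mathcal G_t$.}
\end{equation}
The orthogonality principle and \eqref{eq:mmse} now give
\begin{equation}\label{eq:cov}
\E\ip{\bbeta_\ell-\tbeta^s_\ell}{\bbeta_\ell-\tbeta^t_\ell}=\psi^t_{\sfc(\ell)},\qquad 0\le s\le t,
\end{equation}
the case $t=0$ being trivial. Consequently the vectors $\vv^t_\sr:=\ve_\star+\bD_\sr(\bbeta-\tbeta^t)$ satisfy
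\begin{equation}\label{eq:v}
\E\ip{\vv^s_\sr}{\vv^t_\sr}=\phi^t_\sr\quad(s\le t),\qquad \|\vv^0_\sr\|^2=\phi^0_\sr,\qquad\|\vv^t_\sr\|^2\le1+4P .
\end{equation}

\subsection{Representation lemma}

Let $\ve_{\sr,0},\ve_{\sr,1},\dots$ be obtained by Gram--Schmidt orthonormalization of $\vv^0_\sr,\vv^1_\sr,\dots$. Here and below, the procedure outputs the zero vector when an input lies in the span of the previous ones. Let $\bPi_{\sr,k}=\sum_{i\le k}\ve_{\sr,i}\ve_{\sr,i}^*$ be the projection onto the span of $\vv^0_\sr,\dots,\vv^k_\sr$, with $\bPi_{\sr,-1}=0$.

\begin{lem}\label{lem:rep}
Let $\tG_\sr$ be the matrix with rows $\vg_{\sr,0}^*,\dots,\vg_{\sr,m-1}^*$, where
\begin{equation}\label{eq:rows}
\vg_{\sr,k}=\chi_{\sr,k}\,\ve_{\sr,k}+(\bI-\bPi_{\sr,k})\bzeta_{\sr,k}.
\end{equation}
Then $\big(\bbeta,(\tG_\sr^*\tG_\sr)_{\sr\in[\Lr]}\big)$ has the same law as $\big(\bbeta,(\bG_\sr^*\bG_\sr)_{\sr\in[\Lr]}\big)$.
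\end{lem}

From now on we use $\tG_\sr$ in place of $\bG_\sr$ in \eqref{eq:AG}, and run \eqref{eq:model} and \eqref{eq:amp} with the resulting $\bA$ and $\bs w$. By \eqref{eq:gram} and the lemma, the joint law of $\bbeta$, $(\bbeta^t)_{t\ge0}$ and $\bA^*\bA$ is unchanged.

\subsection{Concentration lemma}

Substituting the reference trajectory into \eqref{eq:amp} leaves the deviation terms
\begin{equation}\label{eq:dev}
\bmu^t_\sr=\tG_\sr\vv^t_\sr+\sigma^t_\sr\tu^{t-1}_\sr-\phi^t_\sr\tu^t_\sr,\qquad
\bnu^t=\bGam_t\tbeta^t+\bA^*\tu^t-\tx^t .
\end{equation}
We measure their size by $E_t=\|\bmu^t\|/\sqrt n+\|\bnu^t\|/(\lambda\sqrt L)$.

\begin{lem}\label{lem:conc}
We have $\sg{E_0}\lesssim1/\sqrt m$, and $\sg{E_t}\lesssim t^3\sqrt{(\ln M)/m}$ for $1\le t<m$.
\end{lem}

\subsection{Stability lemma}

\begin{lem}\label{lem:stab}
There is $C_2\ge1$ such that, with probability at least $1-(\Lambda+1)e^{-m}$,
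\begin{equation}\label{eq:stab}
\frac{\|\bbeta^t-\tbeta^t\|}{\sqrt L}\le\sum_{s=0}^{t-1}(C_2\ln M)^{t-s}E_s\qquad\text{for all }1\le t\le m .
\end{equation}
\end{lem}

\subsection{Completing the proof of Theorem~\ref{thm:mse}}

Both $\|\bbeta^t-\bbeta\|/\sqrt L$ and $(\bar\psi^t)^{1/2}$ lie in $[0,\sqrt2]$, so we may assume $\e\le\sqrt2$. We may also assume $t\le m$: otherwise $m\e^2/(C_0\ln M)^{2t}\le2t/4^t\le1$, and the right side of \eqref{eq:mse} exceeds $1$.

When \eqref{eq:stab} holds, the deviation in \eqref{eq:mse} is at most
\[
Y:=\Big|\frac{\|\tbeta^t-\bbeta\|}{\sqrt L}-\sqrt{\bar\psi^t}\Big|+\sum_{s=0}^{t-1}(C_2\ln M)^{t-s}E_s .
\]
The variable $\|\tbeta^t-\bbeta\|^2/L$ is a sum of independent terms in $[0,2/L]$, and its mean is $\bar\psi^t$ by \eqref{eq:cov}. By Lemma~\ref{lem:sqrt}, the first term of $Y$ has sub-Gaussian norm $\lesssim L^{-1/2}\le\sqrt{\lambda/m}$. In the sum we apply Lemma~\ref{lem:conc}. Its factor $\sqrt{\ln M}$ occurs only for $s\ge1$, where the weight carries at most $t-1$ powers of $\ln M$. Thus
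\[
\sg{Y}\lesssim t^4(C_2\ln M)^t/\sqrt m .
\]
For $C_0$ large enough, Lemma~\ref{lem:sg}(a) gives $\Prob(Y>\e)\le2\exp\{-m\e^2/(C_0\ln M)^{2t}\}$. Adding the probability $(\Lambda+1)e^{-m}$ from Lemma~\ref{lem:stab}, and using $\e^2\le2\le(C_0\ln M)^{2t}$, proves \eqref{eq:mse}. \qed

\section{Proofs of the representation, concentration and stability lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:rep}}

For an orthogonal projection $\bs Q$, let $\mathcal W(p,\bs Q)$ be the law of $\bs X^*\bs X$, where $\bs X$ has $p$ i.i.d.\ $\mathcal N(0,\bs Q)$ rows. Let $\ve$ be either zero or a unit vector in the range of $\bs Q$, and put $\bs Q'=\bs Q-\ve\ve^*$. Take independent $\chi,\bzeta,\bs V$, where $\chi$ is chi with $p$ degrees of freedom, $\bzeta$ is standard Gaussian, and $\bs V\sim\mathcal W(p-1,\bs Q')$. Then
\begin{equation}\label{eq:onestep}
(\chi\ve+\bs Q'\bzeta)(\chi\ve+\bs Q'\bzeta)^*+\bs V\sim\mathcal W(p,\bs Q).
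\end{equation}
This is immediate if $\ve=0$. Otherwise write $\bs X=(\bs X\ve)\ve^*+\bs X\bs Q'$, where $\bs X\ve\sim\mathcal N(0,\bI_p)$ is independent of $\bs X\bs Q'$. Choose an orthogonal matrix $\bs O$, depending only on $\bs X\ve$, that maps $\bs X\ve$ to $(\|\bs X\ve\|,0,\dots,0)^*$. The matrix $\bs O\bs X\bs Q'$ still has i.i.d.\ $\mathcal N(0,\bs Q')$ rows and is independent of $\bs X\ve$. Separating the first row in $\bs X^*\bs X=(\bs O\bs X)^*(\bs O\bs X)$ gives \eqref{eq:onestep}.

Let $\mathcal F_k$ be generated by $\bbeta$ and all $\bzeta_{\sr,i},\chi_{\sr,i}$ with $i<k$. By \eqref{eq:ref}, $\ve_{\sr,k}$ and $\bPi_{\sr,k}$ are $\mathcal F_k$-measurable. We claim that, given $\mathcal F_k$, the matrices $\bs V_{\sr,k}=\sum_{i=k}^{m-1}\vg_{\sr,i}\vg_{\sr,i}^*$ are independent over $\sr$, with laws $\mathcal W(m-k,\bI-\bPi_{\sr,k-1})$.

The claim is trivial for $k=m$. Suppose it holds for $k+1$. The conditional law of $(\bs V_{\sr,k+1})_\sr$ given $\mathcal F_{k+1}$ then depends only on $\mathcal F_k$. So, given $\mathcal F_k$, these matrices are independent of $(\bzeta_{\sr,k},\chi_{\sr,k})_\sr$, and \eqref{eq:onestep} applied in each block gives the claim for $k$. The case $k=0$ is the lemma. \qed

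\subsection{Proof of Lemma~\ref{lem:conc}}

Fix $t$. We drop the index $\sr$ when working within one row block.

\subsubsection*{Step 1: Exact form of the deviation terms}

For $0\le k\le t$, define the three error terms
\[
\vh_k=(\chi_k-\sqrt m)\ve_k-\bPi_k\bzeta_k,\qquad
J_k=\ip{\bzeta_k}{\vv^t}+\sqrt m\,\sigma^ta_k\mathbf 1\{k<t\},\qquad
\theta_k=\sqrt m\big(\ip{\ve_k}{\vv^t}-\phi^ta_k\big).
\]
By \eqref{eq:rows}, $\vg_k=\sqrt m\,\ve_k+\zeta_k+\vh_k$. For $k>t$, both terms in \eqref{eq:rows} are orthogonal to $\vv^t$. So entry $k$ of $\bmu^t_\sr$ is zero for $k>t$, and for $k\le t$ it equals
\[
\ip{\vg_k}{\vv^t}+\sqrt m\,\sigma^ta_k\mathbf 1\{k<t\}-\sqrt m\,\phi^ta_k=\ip{\vh_k}{\vv^t}+J_k+\theta_k .
\]
Next, $\bD_\sr^*\ve_\star=0$ and \eqref{eq:D} give $\bGam_t(\bbeta-\tbeta^t)=m\sum_\sr\bD_\sr^*\vv^t_\sr/\phi^t_\sr$. Hence $\bnu^t=\sqrt m\sum_\sr\bD_\sr^*\bs q_\sr$, where in each block
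\[
\bs q=\sum_{k\le t}a_k(\vg_k-\bzeta_k)-\frac{\sqrt m\,\vv^t}{\phi^t}=\sum_{k\le t}\Big(a_k\vh_k-\frac{\theta_k}{\phi^t}\ve_k\Big).
\]
The last equality uses $\vv^t=\sum_{k\le t}\ip{\ve_k}{\vv^t}\ve_k$. The second identity in \eqref{eq:D} gives $\|\bnu^t\|^2\le P\lambda\sum_\sr\|\bs q_\sr\|^2$. Since $a_k\le1\le\phi^t$ and $\|\vv^t\|\lesssim1$, we obtain
\[
E_t\lesssim\Big(\frac1n\sum_\sr X_\sr^2\Big)^{1/2},\qquad X_\sr:=\sum_{k\le t}\big(\|\vh_{\sr,k}\|+|J_{\sr,k}|+|\theta_{\sr,k}|\big).
\]
By Lemma~\ref{lem:sg}(c), $\sg{E_t}\lesssim\max_\sr\sg{X_\sr}/\sqrt m$. It remains to bound the three error terms in one block.

\subsubsection*{Step 2: Bounding $\vh_k$}

We have
\[
\|\vh_k\|\le|\chi_k-\sqrt{m-k}|+\sqrt k+\Big(\sum_{i\le k}\ip{\ve_i}{\bzeta_k}^2\Big)^{1/2}.
\]
Since $\bzeta_k$ is independent of $\ve_0,\dots,\ve_k$, Lemma~\ref{lem:sg}(c),(d) shows that $\|\vh_k\|$ has sub-Gaussian norm $\lesssim\sqrt{k+1}$.

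If $t=0$, then $\|\vv^0\|^2=\phi^0$ gives $\theta_0=0$ and $J_0\sim\mathcal N(0,\phi^0)$. This proves the bound on $E_0$. Let $t\ge1$ from here on.

\subsubsection*{Step 3: Bounding $J_k$}

Write
\[
\ip{\bzeta_k}{\vv^t}=\ip{\bzeta_k}{\ve_\star}+\sum_\ell d_\ell\ip{\bzeta_{k,\ell}}{\bbeta_\ell-\tbeta^t_\ell}.
\]
The terms are independent, and the $\ell$th is at most $2d_\ell\|\bzeta_{k,\ell}\|_\infty$ in absolute value. By Lemma~\ref{lem:sg}(b),(d) and $\sum_\ell d_\ell^2\le2P$, we get $\sg{J_k-\E J_k}\lesssim\sqrt{\ln M}$.

Moreover $\E J_k=0$. For $k=t$ this holds because $\bzeta_t$ is independent of $\vv^t$. For $k<t$ and $j$ in section $\ell$, \eqref{eq:ref} gives $\partial\widetilde\beta^t_j/\partial\zeta_{k,j}=\sqrt m\,a_kd_\ell\,\widetilde\beta^t_j(1-\widetilde\beta^t_j)$. Gaussian integration by parts and \eqref{eq:mmse} then yield
\[
\E\ip{\bzeta_k}{\vv^t}=-\sqrt m\,a_k\sum_\ell d_\ell^2\big(1-\E\|\tbeta^t_\ell\|^2\big)=-\sqrt m\,a_k\sum_\ell d_\ell^2\,\psi^t_{\sfc(\ell)}=-\sqrt m\,a_k\sigma^t .
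\]

\subsubsection*{Step 4: Bounding $\theta_k$}

Put $d=\max_\ell d_\ell$, so that $d\lesssim\sqrt{(\ln M)/m}$ by \eqref{eq:D}. Let $\vp^0=\vv^0/\phi^0$, and $\vp^s=\vv^s/\phi^s-\vv^{s-1}/\phi^{s-1}$ for $s\ge1$. From \eqref{eq:v},
\begin{equation}\label{eq:p}
\E\|\vp^s\|^2=a_s^2\quad(s\ge0),\qquad \E\ip{\vv^0}{\vp^s}=0\quad(s\ge1).
\end{equation}
We have $\ip{\ve_k}{\vv^t}/\phi^t=\sum_{s=k}^t\ip{\ve_k}{\vp^s}$. The term $s=k$ equals $\|(\bI-\bPi_{k-1})\vp^k\|$, and each later term is at most $\|\bPi_{s-1}\vp^s\|$ in absolute value. Therefore
\begin{equation}\label{eq:theta}
\frac{|\theta_k|}{\sqrt m\,\phi^t}\le\big|\|\vp^k\|-a_k\big|+\sum_{s=1}^t\|\bPi_{s-1}\vp^s\| .
\end{equation}
The variable $\|\vp^k\|^2$ is a non-negative constant plus independent terms in $[0,8d^2]$, one for each section. By \eqref{eq:p} and Lemma~\ref{lem:sqrt}, the first term on the right of \eqref{eq:theta} has sub-Gaussian norm $\lesssim d$.

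For the other terms, let $\vf_1,\vf_2,\dots$ be obtained by Gram--Schmidt from $\bD\tbeta^1,\bD\tbeta^2,\dots$. Each $\vf_i$ is $\mathcal G_i$-measurable and has last coordinate zero. Since $\vv^i=\vv^0-\bD\tbeta^i$, every unit vector in the range of $\bPi_{s-1}$ has the form $\alpha\vv^0+\vf$, with $\vf$ in the span of $\vf_1,\dots,\vf_{s-1}$. The last coordinate of this unit vector is $\alpha$, so $|\alpha|\le1$ and $\|\vf\|\le1+\|\vv^0\|\lesssim1$. It follows that
\begin{equation}\label{eq:proj}
\|\bPi_{s-1}\vp^s\|\lesssim|\ip{\vv^0}{\vp^s}|+\sum_{i=1}^{s-1}\big(|\ip{\vf_i}{\vv^{s-1}}|+|\ip{\vf_i}{\vv^s}|\big).
\end{equation}
Each inner product on the right has sub-Gaussian norm $\lesssim d$, by Lemma~\ref{lem:sg}(b):
\begin{itemize}
\item $\ip{\vv^0}{\vp^s}$ has mean zero by \eqref{eq:p}. It is a constant plus independent terms bounded by $2d_\ell^2$, and $\sum_\ell d_\ell^4\le2Pd^2$.
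\item For $1\le i\le j$, we have $\ip{\vf_i}{\vv^j}=\sum_\ell d_\ell\ip{\vf_{i,\ell}}{\bbeta_\ell-\tbeta^j_\ell}$. Given $\mathcal G_j$, the vector $\vf_i$ is fixed, and by \eqref{eq:post} the terms are independent and centered. They are bounded by $\sqrt2\,d\,\|\vf_{i,\ell}\|$, and $\sum_\ell\|\vf_{i,\ell}\|^2\le1$. The resulting bounds on the conditional moments are deterministic, so they also hold unconditionally.
\end{itemize}
By \eqref{eq:theta} and \eqref{eq:proj}, $\sg{\theta_k}\lesssim t^2\sqrt m\,d\lesssim t^2\sqrt{\ln M}$. Summing the bounds of Steps 2--4 over $k\le t$ gives $\sg{X_\sr}\lesssim t^3\sqrt{\ln M}$, as required. \qed

\subsection{Proof of Lemma~\ref{lem:stab}}

We use the pair of dual norms
\[
\|\vx\|_{1,2}=\Big(\sum_\ell\|\vx_\ell\|_1^2\Big)^{1/2},\qquad\|\vx\|_{\infty,2}=\Big(\sum_\ell\|\vx_\ell\|_\infty^2\Big)^{1/2},
\]
which satisfy $\|\vx\|_{\infty,2}\le\|\vx\|\le\|\vx\|_{1,2}$. For a matrix $\bB$ whose columns are divided into sections, let
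\[
N(\bB)=\max_{\|\vx\|_{1,2}=1}\|\bB\vx\|=\max_{\|\vu\|=1}\|\bB^*\vu\|_{\infty,2}=\max_S\|\bB_S\|_{\rm op},
\]
where $\bB_S$ ranges over the submatrices with one column from each section.

\subsubsection*{Step 1: The norm of the design}

We show that
\begin{equation}\label{eq:NA}
\Prob\big(N(\bA)>C_1\sqrt\lambda\big)\le(\Lambda+1)e^{-m}.
\end{equation}
As $N(\bA)$ depends only on $\bA^*\bA$, in this step we may take $\bA$ to be the original Gaussian design.

Suppose $\bB$ has $p$ rows and $L'$ sections with $L'\ln M\le Rp$, and independent centered Gaussian entries of variance at most $2P\lambda/p$. By Lemma~\ref{lem:net}, $N(\bB)$ is at most twice the maximum of at most $9^p(9M)^{L'}\le e^{Cp}$ centered Gaussian variables, each of variance at most $2P\lambda/p$. A union bound gives $N(\bB)\lesssim\sqrt\lambda$ outside an event of probability $e^{-p}$.

Split $\bA=\bA_{\rm off}+\bA_{\rm band}$ according to \eqref{eq:W}. The bound just proved applies to $\bA_{\rm off}$ with $p=n$. Cut $\bA_{\rm band}$ into $\lceil\Lambda/\omega\rceil$ matrices $\bB_i$, each made of $\omega$ consecutive column blocks (the last may have fewer). Each $\bB_i$ has at most $2\omega m$ non-zero rows and at most $\omega L/\Lambda$ sections, and its variances are at most $P\lambda/(\omega m)$. After deleting or adding zero rows, the bound applies to $\bB_i$ with $p=2\omega m$. Any given row is non-zero in at most two of the $\bB_i$, so $N(\bA_{\rm band})\le\sqrt2\max_iN(\bB_i)$. This proves \eqref{eq:NA}.

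\subsubsection*{Step 2: Propagation of errors}

Assume $N(\bA)\le C_1\sqrt\lambda$. At a point where the softmax takes the value $\bs\pi$, its derivative sends $\bs z$ to $(\pi_j(z_j-\ip{\bs\pi}{\bs z}))_j$, which has $\ell_1$ norm at most $2\|\bs z\|_\infty$. This observation, also used in \cite{RHV21}, gives
\[
\|\eta(\vx)-\eta(\vx')\|_{1,2}\le2\|\vx-\vx'\|_{\infty,2}.
\]
Subtracting \eqref{eq:dev} from \eqref{eq:amp}, we find
\begin{align*}
\phi^t_\sr(\vu^t_\sr-\tu^t_\sr)&=-\bA_\sr(\bbeta^t-\tbeta^t)+\sigma^t_\sr(\vu^{t-1}_\sr-\tu^{t-1}_\sr)+\bmu^t_\sr,\\
\vx^t-\tx^t&=\bGam_t(\bbeta^t-\tbeta^t)+\bA^*(\vu^t-\tu^t)+\bnu^t .
\end{align*}
Let $b_t=\|\bbeta^t-\tbeta^t\|_{1,2}/\sqrt L$ and $c_t=\|\vu^t-\tu^t\|/\sqrt n$. We have $\phi^t_\sr\ge\max\{1,\sigma^t_\sr\}$, and the entries of $\bGam_t$ are at most $P\lambda$. Hence
\[
c_t\le C_1b_t+c_{t-1}+E_t,\qquad b_{t+1}\le2\lambda\,(Pb_t+C_1c_t+E_t).
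\]
It follows that $b_{t+1}+c_t\le(C_2\ln M)(b_t+c_{t-1}+E_t)$. Iterating from $b_0=c_{-1}=0$ gives \eqref{eq:stab}. \qed

\appendix

\section{Proofs of the state evolution bounds}\label{app:se}

\subsection{Proof of Lemma~\ref{lem:threshold}}

By monotonicity it suffices to treat $\gamma=(2+\delta)\ln M$ in (a) and $\gamma=2\ln M$ in (b).

(a) We use Gallager's method for orthogonal signals. Taking $\bs b$ to be the first basis vector, we have $\mmse(\gamma)=\E[S/(1+S)]$ with $S=e^{-\gamma-\sqrt\gamma U_1}\sum_{j\ge2}e^{\sqrt\gamma U_j}$. For $\alpha\in[0,1]$, $S/(1+S)\le S^\alpha$. Jensen's inequality, applied to the sum over $j$, gives
\[
\mmse(\gamma)\le e^{-\alpha\gamma+\alpha^2\gamma/2}\big(Me^{\gamma/2}\big)^\alpha=M^{-\alpha\delta/2+\alpha^2(2+\delta)/2}.
\]
With $\alpha=\delta/(4+2\delta)$ the exponent is $-\delta^2/(16+8\delta)\le-\delta^2/20$.

(b) By \eqref{eq:mmse}, $\mmse(\gamma)\ge1-\E\max_j\pi_j$. The right side is the error probability of the maximum a posteriori rule, namely $\Prob(\max_{j\ge2}U_j>U_1+\sqrt{2\ln M})$. It tends to $\frac12$, because $\max_{j\ge2}U_j-\sqrt{2\ln M}\to0$ in probability. \qed

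\subsection{Proof of Proposition~\ref{prop:wave}}

Write $f=f_{M,\delta}$. Choose $M_0$ so that, for $M\ge M_0$, Lemma~\ref{lem:threshold}(b) applies and $M^{-\delta^2/20}\le f\le\min\{\frac\Delta{3P},\frac18\}$.

\emph{Lower bound.} The average of $\sigma^0_\sr$ over $\sr$ is $P$, so by concavity
\[
\frac1\Lambda\sum_\sfc\frac1{\tau^0_\sfc}=\frac\lambda\Lr\sum_\sr\frac{\sigma^0_\sr}{1+\sigma^0_\sr}\le\frac{\lambda P}{1+P}\le2\ln M .
\]
By Lemma~\ref{lem:threshold}(b), some $\sfc$ has $\psi^0_\sfc\ge\psi^1_\sfc>\frac18\ge f$. Thus $T\ge2$.

\emph{Upper bound.} The argument is a condensed form of the one in \cite[Appendix A]{RHV21}. For $x\ge0$, define the non-increasing function
\[
F(x)=\frac{(1-\rho)P}{1+\vartheta P\,[\rho+(1-\rho)\min\{x,1\}]}.
\]
It satisfies
\[
\int_0^1F=\frac1\vartheta\ln\frac{1+\vartheta P}{1+\rho\vartheta P}\ge2R+2\Delta-\rho P,\qquad
F(0)-F(1)\le\frac{\vartheta P^2}{1+\vartheta P}=\frac{\omega\Delta}g\le P .
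\]
Suppose that $\psi^t_\sfc\le f$ for all $\sfc\le j$, where $j\ge0$. For $i\ge1$, row $j+i$ of the base matrix has between $1$ and $\omega$ entries in the band, and at most $i$ of them lie in columns beyond $j$. By \eqref{eq:se}, $(1-\rho)P/\phi^t_{j+i}\ge F(f+i/\omega)$.

Now take a column $\sfc=j+i_0\le\Lambda$ with $1\le i_0\le g$, and put $x_0=f+i_0/\omega$. Keeping only the band terms in the formula for $\tau^t_\sfc$,
\begin{align*}
\frac1{\lambda\tau^t_\sfc}\ge\frac1\omega\sum_{i=0}^{\omega-1}F\Big(x_0+\frac i\omega\Big)\ge\int_{x_0}^{x_0+1}F
&\ge\int_0^1F-x_0\big(F(0)-F(1)\big)\\
&\ge2R+2\Delta-\rho P-fP-\Delta\ \ge\ 2R+\frac\Delta3 .
\end{align*}
Hence $1/\tau^t_\sfc\ge(2+\delta)\ln M$, and Lemma~\ref{lem:threshold}(a) gives $\psi^{t+1}_\sfc\le f$. Since $\psi^t_\sfc$ is non-increasing in $t$, induction shows that $\psi^t_\sfc\le f$ for all $\sfc\le t\lfloor g\rfloor$. The base matrix is invariant under $(\sr,\sfc)\mapsto(\Lr+1-\sr,\Lambda+1-\sfc)$, so the same holds for the last $t\lfloor g\rfloor$ columns. All columns are covered once $2t\lfloor g\rfloor\ge\Lambda$. \qed

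\section{Standard concentration lemmas}\label{app:conc}

The implied constants in this appendix are absolute.

\begin{lem}\label{lem:sg}
\leavevmode
\begin{enumerate}
\item[\rm(a)] The least $K$ such that $\Prob(|X|>s)\le2e^{-s^2/K^2}$ for all $s>0$ is within a constant factor of $\sg X$.
\item[\rm(b)] For independent $X_i$, $\sg{\sum_i(X_i-\E X_i)}^2\lesssim\sum_i\sg{X_i}^2$.
\item[\rm(c)] For arbitrary $X_i$, $\sg{(\sum_iX_i^2)^{1/2}}^2\le\sum_i\sg{X_i}^2$.
\item[\rm(d)] If $\bs U\sim\mathcal N(0,\bI_q)$, then $\|\bs U\|-\sqrt q$ has sub-Gaussian norm $\lesssim1$, and $\|\bs U\|_\infty$ has sub-Gaussian norm $\lesssim\sqrt{\ln(2q)}$.
\end{enumerate}
\end{lem}

\begin{proof}
In \cite{Ver18}, (a) is Proposition 2.5.2, (b) is Proposition 2.6.1 with Lemma 2.6.8, and the first half of (d) is Theorem 3.1.1. Part (c) is Minkowski's inequality in $L^{p/2}$. The second half of (d) follows from (a) and a union bound.
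\end{proof}

\begin{lem}\label{lem:sqrt}
Let $S$ be a non-negative constant plus a sum of independent variables with values in $[0,b^2]$. Then $\sg{\sqrt S-\sqrt{\E S}}\lesssim b$.
\end{lem}

\begin{proof}
The variance of $S$ is at most $b^2\E S$, so Bernstein's inequality \cite[Theorem 2.8.4]{Ver18} gives
\[
\Prob(|S-\E S|\ge x)\le2\exp\Big\{\frac{-x^2}{2b^2(\E S+x/3)}\Big\}.
\]
If $|\sqrt S-\sqrt{\E S}|>s$, then $|S-\E S|\ge x:=s\max\{s,\sqrt{\E S}\}$. Both $\E S$ and $x$ are at most $x^2/s^2$, so this event has probability at most $2e^{-s^2/(3b^2)}$. Now apply Lemma~\ref{lem:sg}(a).
\end{proof}

\begin{lem}[{\cite[Corollary 4.2.13 and Section 4.4]{Ver18}}]\label{lem:net}
There are sets $\mathcal U\subset\reals^p$ and $\mathcal V\subset\reals^q$ of at most $9^p$ and $9^q$ unit vectors, respectively, such that $\|\bB\|_{\rm op}\le2\max_{\vu\in\mathcal U,\,\vv\in\mathcal V}\vu^*\bB\vv$ for every $p\times q$ matrix $\bB$.
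\end{lem}

\begin{thebibliography}{99}
\small

\bibitem{JB12} A. Joseph and A. R. Barron, ``Least squares superposition codes of moderate dictionary size are reliable at rates up to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5, 2012.

\bibitem{BK17} J. Barbier and F. Krzakala, ``Approximate message-passing decoder and capacity achieving sparse superposition codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~8, 2017.

\bibitem{RHV21} C. Rush, K. Hsieh, and R. Venkataramanan, ``Capacity-achieving spatially coupled sparse superposition codes with AMP decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~7, 2021. Numbering follows arXiv:2002.07844.

\bibitem{Bol14} E. Bolthausen, ``An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model,'' \emph{Comm. Math. Phys.}, vol.~325, 2014.

\bibitem{BM11} M. Bayati and A. Montanari, ``The dynamics of message passing on dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, 2011.

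\bibitem{RV19} C. Rush and R. Venkataramanan, ``The error probability of sparse superposition codes with approximate message passing decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~5, 2019.

\bibitem{LXH24} Y. Liu, Y. Xu, and T. Hou, ``The error probability of spatially coupled sparse regression codes over memoryless channels,'' arXiv:2409.05745, 2024.

\bibitem{Lu21} Y. M. Lu, ``Householder dice: A matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~12, 2021.

\bibitem{LW22} G. Li and Y. Wei, ``A non-asymptotic framework for approximate message passing in spiked models,'' arXiv:2208.03313, 2022.

\bibitem{CSX26} Y. Chen, Y. Shen, and X. Xu, ``Approximate message passing with random initialization for phase retrieval,'' arXiv:2608.01654, 2026.

\bibitem{BC12} A. R. Barron and S. Cho, ``High-rate sparse superposition codes with iteratively optimal estimates,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012.

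\bibitem{CB13} S. Cho and A. R. Barron, ``Approximate iterative Bayes optimal estimates for high-rate sparse superposition codes,'' in \emph{Sixth Workshop on Information-Theoretic Methods in Science and Engineering}, 2013.

\bibitem{VTB19} R. Venkataramanan, S. Tatikonda, and A. Barron, ``Sparse regression codes,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~15, no.~1--2, 2019.

\bibitem{Ree25} G. Reeves, ``Dimension-free bounds for generalized first-order methods via Gaussian coupling,'' arXiv:2508.10782, 2025.

\bibitem{Ver18} R. Vershynin, \emph{High-Dimensional Probability}, 1st ed. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
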